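\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{fact}[definition]{Fact}
\newtheorem{problem}[definition]{Problem}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\EX}{\mathrm{EX}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{\bf\Large A short proof of a general density Corr\'adi--Hajnal Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F$ be a nondegenerate $r$-graph that is bounded and has a smooth Tur\'an function. Hou, Li, Liu, Yuan, and Zhang determined the largest $n$-vertex $r$-graphs without $t+1$ vertex-disjoint copies of $F$, for large $n$ and all $t$ up to a small constant times $n$. They also proved a rainbow version. We derive both theorems from one counting lemma and one short induction on $t$, each step of which deletes a single vertex or a single copy of $F$. The extremal constructions need no separate analysis. The proof is self-contained, gives a wider range of $t$, and does not use nondegeneracy.

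\medskip

\textbf{Keywords:} hypergraph Tur\'an problems, $F$-matching, rainbow matching, the Corr\'adi--Hajnal Theorem.
\end{abstract}

\section{Introduction}\label{SEC:Introduction}

\subsection{Motivation}

For $r\ge 2$, an \textbf{$r$-graph} $\cH$ is a family of $r$-element subsets, called edges, of a finite set $V(\cH)$. The other $r$-element subsets of $V(\cH)$ are its \textbf{non-edges}. We write $|\cH|$, $d(\cH)$, and $\Delta(\cH)$ for the number of edges, the average degree, and the maximum degree. Deleting a vertex set $S$, together with the edges that meet it, leaves the $r$-graph $\cH-S$.

The \textbf{$F$-matching number} $\nu(F,\cH)$ is the largest number of pairwise vertex-disjoint copies of an $r$-graph $F$ in $\cH$. This paper concerns the following question.
\begin{center}
\textit{How many edges can an $n$-vertex $r$-graph $\cH$ have if $\nu(F,\cH)\le t$?}
\end{center}
Let $\ex(n,(t+1)F)$ be the answer, and let $\EX(n,(t+1)F)$ be the family of $r$-graphs attaining it. For $t=0$ these are the \textbf{Tur\'an number} $\ex(n,F)$ and the family $\EX(n,F)$ of largest \textbf{$F$-free} $r$-graphs. The ratio $\ex(n,F)/\binom nr$ converges~\cite{KNS64}. Its limit is the \textbf{Tur\'an density} $\pi(F)$, and $F$ is \textbf{nondegenerate} when $\pi(F)>0$.

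For small $t$ there is a natural candidate. The \textbf{join} $K_t^r\vee\cG$ is formed from an $r$-graph $\cG$ by adding $t$ new vertices and every $r$-set that contains at least one of them. If $\cG$ is $F$-free, then each copy of $F$ in the join uses a new vertex, so
\begin{align}\label{equ:join}
\nu(F,K_t^r\vee\cG)\le t.
\end{align}
We write $K_t^r\vee\EX(n-t,F)$ for the family of these joins with $\cG\in\EX(n-t,F)$.

When $F$ is a single edge, Erd\H{o}s~\cite{Erdos65} proved that the join is optimal if $n$ is large in terms of $r$ and $t$. Explicit ranges were given by Bollob\'as, Daykin, and Erd\H{o}s~\cite{BDE76} and by Huang, Loh, and Sudakov~\cite{HLS12}, among others. When $F$ is a triangle, the question asks for a density analogue of the minimum degree theorem of Corr\'adi and Hajnal~\cite{CH63}. Erd\H{o}s~\cite{Erdos62} answered it for small $t$, and Moon~\cite{Moon68} and Simonovits~\cite{SI68} treated larger cliques. Allen, B\"ottcher, Hladk\'y, and Piguet~\cite{ABHP15} settled the triangle case for large $n$ and every $t$. There the join stops being optimal near $t=2n/9$.

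Hou, Li, Liu, Yuan, and Zhang~\cite{HLLYZ} found two conditions on a general $F$ under which the join is optimal for a linear range of $t$. Our aim is to give a short proof of their theorem.

\subsection{Main results}

Following~\cite{HLLYZ}, put
\begin{align*}
\delta(n,F):=\ex(n,F)-\ex(n-1,F)
\quad\text{and}\quad
d(n,F):=\frac{r\cdot\ex(n,F)}{n}.
\end{align*}
In the next two definitions, also from~\cite{HLLYZ}, the functions $f_1,f_2,g$ are nonnegative.

\begin{definition}[\textbf{Boundedness}]
We call $F$ $(f_1,f_2)$-bounded if, for all large $n$ and all $F$-free $r$-graphs $\cH$ on $n$ vertices,
\begin{align*}
d(\cH)\ge d(n,F)-f_1(n)\quad\Rightarrow\quad\Delta(\cH)\le d(n,F)+f_2(n).
\end{align*}
\end{definition}

\begin{definition}[\textbf{Smoothness}]
We call $\ex(n,F)$ $g$-smooth if, for all large $n$,
\begin{align*}
|\delta(n,F)-d(n-1,F)|\le g(n).
\end{align*}
\end{definition}

\begin{theorem}[Hou--Li--Liu--Yuan--Zhang~{\cite[Theorem~1.7]{HLLYZ}}]\label{THM:HLLYZ}
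Let $F$ be a nondegenerate $r$-graph with $m$ vertices, and let $c>0$. Assume that $F$ is $\left(c\binom{n}{r-1},\frac{1-\pi(F)}{4m}\binom{n}{r-1}\right)$-bounded and that $\ex(n,F)$ is $\frac{1-\pi(F)}{8m}\binom{n}{r-1}$-smooth. If $n$ is large and $0\le t\le\min\left\{\frac{c}{4erm},\frac{1-\pi(F)}{64rm^2}\right\}n$, then
\begin{align*}
\EX(n,(t+1)F)=K_t^r\vee\EX(n-t,F).
\end{align*}
\end{theorem}

We prove this in a slightly stronger form. Write $\kappa:=1-\pi(F)$. Every $m$-set in an $F$-free $r$-graph contains a non-edge, so averaging gives $\kappa\ge 1/\binom mr>0$.

\begin{theorem}\label{THM:main}
Let $m\ge r\ge2$, let $F$ be an $r$-graph with $m$ vertices and at least one edge, and let $c>0$. Assume that
\begin{enumerate}[label=(\alph*)]
\item\label{hyp:a} $F$ is $\left(c\binom{n}{r-1},\frac{\kappa}{4m}\binom{n}{r-1}\right)$-bounded, and
\item\label{hyp:b} $\delta(n,F)\ge d(n-1,F)-\frac{\kappa}{8m}\binom{n}{r-1}$ for all large $n$.
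\end{enumerate}
Put $\gamma:=\min\left\{\frac{c}{2\kappa rm},\frac{1}{2rm^2}\right\}$. Then there is $N_0$ such that, for all integers $n\ge N_0$ and $0\le t\le\gamma n$,
\begin{align*}
\EX(n,(t+1)F)&=K_t^r\vee\EX(n-t,F),\\
\ex(n,(t+1)F)&=\binom nr-\binom{n-t}{r}+\ex(n-t,F).
\end{align*}
\end{theorem}

A \textbf{rainbow $F$-matching} in $r$-graphs $\cH_1,\dots,\cH_{t+1}$ on a common vertex set is a choice of one copy of $F$ in each $\cH_i$ such that the chosen copies are pairwise vertex-disjoint. The $\cH_i$ need not be distinct.

\begin{theorem}\label{THM:rainbow}
Let $F$, $n$, and $t$ be as in Theorem~\ref{THM:main}. Any $t+1$ $r$-graphs on a common set of $n$ vertices, each with more than $\binom nr-\binom{n-t}{r}+\ex(n-t,F)$ edges, have a rainbow $F$-matching.
\end{theorem}

\textbf{Remark.} Condition~\ref{hyp:b} is one half of smoothness. The two terms defining $\gamma$ exceed those in Theorem~\ref{THM:HLLYZ} by factors of $2e/\kappa$ and $32/\kappa$. Hence Theorems~\ref{THM:main} and~\ref{THM:rainbow} contain Theorem~\ref{THM:HLLYZ} and its rainbow version~\cite[Theorem~1.8]{HLLYZ}.

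\subsection{Comparison with earlier proofs}

The only earlier proof of Theorem~\ref{THM:HLLYZ} that we know is the one in~\cite[Section~3]{HLLYZ}, which uses five lemmas and four claims. It sets aside a maximal system of vertices of large degree, and treats the rest by counting edges around a maximal $F$-matching. That count needs a Lipschitz estimate for $d(n,F)$. The remaining copies of $F$ are found greedily, and the scheme is run a second time to identify the extremal constructions. Later, Hou, Hu, Li, Liu, Yang, and Zhang~\cite{HHLLYZ} proved a related theorem without smoothness, under a hypothesis that forces $\pi(F)<1/m$.

Our proof is shorter for three reasons.
\begin{itemize}
\item We count non-edges. The threshold then depends only on $n-t$. Moreover, an upper bound on the number of non-edges, in total or at one vertex, passes to induced subgraphs with no error term.
\item We find one copy of $F$ at a time. A vertex in few non-edges can be deleted and used last. If there is no such vertex, then any copy of $F$ can be deleted. No maximal system or greedy phase is needed.
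\item The induction hypothesis includes the case of equality. One induction therefore gives the bound, the extremal constructions, and the rainbow version.
\end{itemize}

Several ingredients are borrowed. The idea of using boundedness for large degrees and smoothness for small degrees is from~\cite{HLLYZ}. Deleting a vertex of large degree and inducting on $t$ is the argument of Erd\H{o}s~\cite{Erdos65} for ordinary matchings, which appears in rainbow form in~\cite[Theorem~3.3]{HLS12}. Deleting a copy of $F$ is in the spirit of Tur\'an's original induction~\cite{TU41}. Stating the conclusion as ``$t$ vertices meet all copies'' follows~\cite{BDE76}. No result from these papers is used in the proof.

Section~\ref{SEC:Applications} records applications, Section~\ref{SEC:Proof} contains the whole proof, and Section~\ref{SEC:Remarks} gives two variants.

\section{Applications}\label{SEC:Applications}

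Conditions~\ref{hyp:a} and~\ref{hyp:b} are verified in~\cite{HLLYZ} for many nondegenerate $F$, including the non-bipartite edge-critical graphs, the Fano plane, and expansions of complete graphs. Theorems~\ref{THM:main} and~\ref{THM:rainbow} apply to all of them. They also apply to some degenerate $r$-graphs.

\begin{corollary}
Let $r\ge3$, and let $F$ be an $r$-partite $r$-graph with $m$ vertices and at least one edge. Suppose that some vertex lies in every edge of $F$. If $n$ is large and $0\le t\le n/(2rm^2)$, then
\begin{align*}
\EX(n,(t+1)F)=K_t^r\vee\EX(n-t,F).
\end{align*}
\end{corollary}

\begin{proof}
Removing the common vertex from each edge gives an $(r-1)$-partite $(r-1)$-graph $F'$. By a theorem of Erd\H{o}s~\cite{Erdos64}, every such $F'$ has $\ex(n,F')=o(n^{r-1})$. All vertex links in an $F$-free $r$-graph are $F'$-free, so its maximum degree is $o(n^{r-1})$. Thus $\kappa=1$, and~\ref{hyp:a} holds for every $c$. Condition~\ref{hyp:b} holds because, for large $n$, its left side is nonnegative and its right side is negative.
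\end{proof}

\textbf{Remark.} For these $F$, the same conclusion is obtained in~\cite{HHLLYZ} for $t$ up to a constant times $\ex(n,F)/n^{r-1}$, which is $o(n)$.

\section{Proofs of Theorems~\ref{THM:main} and~\ref{THM:rainbow}}\label{SEC:Proof}

Fix $F$, $c$, and $\gamma$ as in Theorem~\ref{THM:main}, and let
\begin{align*}
\mu(s):=\binom sr-\ex(s,F)
\end{align*}
be the least number of non-edges in an $F$-free $r$-graph on $s$ vertices. Call an $r$-graph on at least $s$ vertices \textbf{$s$-rich} if it has at most $\mu(s)$ non-edges and every set of $s$ vertices contains a copy of $F$. This property passes to induced subgraphs on at least $s$ vertices.

\begin{fact}\label{FACT:rich}
Let $\cH$ have $n\ge s$ vertices and at most $\mu(s)$ non-edges. Then $\cH$ is $s$-rich or belongs to $K_{n-s}^r\vee\EX(s,F)$. If $\cH$ has fewer than $\mu(s)$ non-edges, then it is $s$-rich.
\end{fact}

\begin{proof}
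If $\cH$ is not $s$-rich, then some $s$-set $W$ induces an $F$-free $r$-graph, so $W$ contains at least $\mu(s)$ non-edges. Hence $W$ contains exactly $\mu(s)$ non-edges, and $\cH$ has no others.
\end{proof}

Both theorems follow from the next statement.

\begin{theorem}\label{THM:rich}
There is $N_1$ such that the following holds for all integers $n,t$ with $0\le t\le\gamma n$ and $n-mt\ge N_1$. Any $(n-t)$-rich $r$-graphs $\cH_1,\dots,\cH_{t+1}$ on a common set of $n$ vertices have a rainbow $F$-matching.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{THM:main} and~\ref{THM:rainbow}]
Take $N_0=2N_1$, so that $n-mt\ge n/2\ge N_1$. The $r$-graphs in Theorem~\ref{THM:rainbow} have fewer than $\mu(n-t)$ non-edges. They are $(n-t)$-rich by Fact~\ref{FACT:rich}, so Theorem~\ref{THM:rich} applies.

For Theorem~\ref{THM:main}, note that every member of $K_t^r\vee\EX(n-t,F)$ has exactly $\mu(n-t)$ non-edges and satisfies~\eqref{equ:join}. So every $\cH\in\EX(n,(t+1)F)$ has at most $\mu(n-t)$ non-edges. Theorem~\ref{THM:rich} with all $\cH_i=\cH$ shows that $\cH$ is not $(n-t)$-rich. By Fact~\ref{FACT:rich}, $\cH$ lies in $K_t^r\vee\EX(n-t,F)$. All members of this family have the same size, so all of them are extremal.
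\end{proof}

\subsection{Preparations}

Conditions~\ref{hyp:a} and~\ref{hyp:b} enter only through the following lemma.

\begin{lemma}\label{LEMMA:count}
Let $1\le t\le\gamma n$, and put $k:=n-mt$ and $D:=\kappa\binom{n}{r-1}$. The following hold if $k$ is large enough in terms of $F$ and $c$.
\begin{enumerate}[label=(\roman*)]
\item\label{it:growth} If $k+m-1\le j\le n$, then $\mu(j)-\mu(j-m+1)\le\left(m-\frac78\right)D$.
\item\label{it:degree} If $\cG$ is an $F$-free $r$-graph with $k$ vertices and at most $\mu(n-t)$ non-edges, then every vertex of $\cG$ lies in at least $\left(1-\frac{3}{4m}\right)D$ non-edges.
\end{enumerate}
\end{lemma}

\begin{proof}
Below, $o(1)$ tends to $0$ as $k\to\infty$, uniformly in the other variables. By the definition of $\pi(F)$, we have $d(i,F)=(1-\kappa+o(1))\binom{i}{r-1}$ for $i\ge k$.

\ref{it:growth} For $k<i\le n$, condition~\ref{hyp:b} gives
\begin{align*}
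\mu(i)-\mu(i-1)
&\le\binom{i-1}{r-1}-d(i-1,F)+\frac{\kappa}{8m}\binom{i}{r-1}\\
&\le\left(1+\frac1{8m}+o(1)\right)D.
\end{align*}
Add $m-1$ consecutive such inequalities, and use $(m-1)\left(1+\frac1{8m}\right)<m-\frac78$.

\ref{it:degree} Since $mt/n\le\frac{1}{2rm}$, we have $k\ge 7n/8$. By Bernoulli's inequality,
\begin{align}\label{equ:ratio}
\frac{\binom{k}{r-1}}{\binom{n}{r-1}}
=\left(1-\frac{mt}{n}\right)^{r-1}-o(1)
\ge 1-\frac{r-1}{2rm}-o(1)
\ge1-\frac1{2m}\ge\frac34.
\end{align}
As $n-t=k+t(m-1)$, applying~\ref{it:growth} $t$ times gives
\begin{align}\label{equ:deficit}
\ex(k,F)-|\cG|\le\mu(n-t)-\mu(k)\le t\left(m-\frac78\right)D\le mtD.
\end{align}
Together with $t\le\frac{cn}{2\kappa rm}$ and~\eqref{equ:ratio}, this yields
\begin{align}\label{equ:average}
d(k,F)-d(\cG)\le\frac{rmtD}{k}\le\frac c2\cdot\frac nk\binom{n}{r-1}\le c\binom{k}{r-1}.
\end{align}
So~\ref{hyp:a} applies to $\cG$, and the number of non-edges at any vertex is at least
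\begin{align*}
\binom{k-1}{r-1}-d(k,F)-\frac{\kappa}{4m}\binom{k}{r-1}
=\left(1-\frac1{4m}-o(1)\right)\kappa\binom{k}{r-1}.
\end{align*}
By~\eqref{equ:ratio} this is at least $\left(1-\frac3{4m}\right)D$, because $\left(1-\frac1{4m}\right)\left(1-\frac1{2m}\right)>1-\frac3{4m}$.
\end{proof}

\subsection{Proof of Theorem~\ref{THM:rich}}

\begin{proof}
Write $D=\kappa\binom{n}{r-1}$. Choose $N_1$ so that Lemma~\ref{LEMMA:count} holds for $k\ge N_1$, and so that $\binom m2\binom{n-2}{r-2}<D/16$ for $n\ge N_1$.

We use induction on $t$. For $t=0$, the $r$-graph $\cH_1$ contains $F$ because it is $n$-rich. Let $t\ge1$. The induction hypothesis applies to both $(n-1,t-1)$ and $(n-m,t-1)$, since $t-1\le\gamma(n-m)$ and $(n-m)-m(t-1)=n-mt$.

\medskip
\textbf{Case 1.} \emph{Some vertex $v$ lies in fewer than $\left(1-\frac3{4m}\right)D$ non-edges of some $\cH_i$.}

We may assume that $i=t+1$. The $r$-graphs $\cH_1-v,\dots,\cH_t-v$ are still $(n-t)$-rich, and $n-t=(n-1)-(t-1)$. By induction they have a rainbow $F$-matching. Let $B$ be the set of its $mt$ vertices. Then $\cH_{t+1}-B$ has $n-mt$ vertices and at most $\mu(n-t)$ non-edges, and it contains $v$. By Lemma~\ref{LEMMA:count}\,\ref{it:degree} it contains a copy of $F$, which completes the matching.

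\medskip
\textbf{Case 2.} \emph{Every vertex lies in at least $\left(1-\frac3{4m}\right)D$ non-edges of every $\cH_i$.}

Being $(n-t)$-rich, $\cH_{t+1}$ contains a copy of $F$, say on the $m$-set $S$. Let $i\le t$. By inclusion--exclusion and Lemma~\ref{LEMMA:count}\,\ref{it:growth}, the number of non-edges of $\cH_i$ meeting $S$ is at least
\begin{align}
\left(m-\frac34\right)D-\binom m2\binom{n-2}{r-2}
&>\left(m-\frac78\right)D \notag\\
&\ge\mu(n-t)-\mu(n-t-m+1).\label{equ:case2}
\end{align}
So $\cH_i-S$ has fewer than $\mu(s)$ non-edges, where $s=(n-m)-(t-1)$, and it is $s$-rich by Fact~\ref{FACT:rich}. By induction, $\cH_1-S,\dots,\cH_t-S$ have a rainbow $F$-matching. The copy of $F$ on $S$ completes it.
\end{proof}

\section{Concluding remarks}\label{SEC:Remarks}

The technical version~\cite[Theorem~3.1]{HLLYZ} allows any nonnegative nondecreasing function $f(n)$ in place of $c\binom{n}{r-1}$ in~\ref{hyp:a}. Our proof covers it too. The constant $c$ is used only in~\eqref{equ:average}, so we may replace the condition $t\le\gamma n$ by
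\begin{align}\label{equ:general}
t\le\frac{n}{2rm^2}
\quad\text{and}\quad
\kappa rmt\binom{n}{r-1}\le(n-mt)f(n-mt).
\end{align}
Both inequalities pass to $(n-1,t-1)$ and $(n-m,t-1)$. For the second, this is because the left side decreases and the right side does not. The assumptions in~\cite{HLLYZ} are $t\le\frac{\kappa n}{64rm^2}$ and $2emt\binom{n-2mt}{r-2}\le f(n-2mt)$. They imply~\eqref{equ:general} for large $n$, since by Bernoulli's inequality
\begin{align*}
\frac{r}{n-mt}\binom{n}{r-1}
\le(2+o(1))\left(1-\frac{2mt}{n}\right)^{-(r-1)}\binom{n-2mt}{r-2}
\le 2e\binom{n-2mt}{r-2}.
\end{align*}

The slack in the proof also gives a stability theorem. When $F$ is a single edge, a sharper result is due to Bollob\'as, Daykin, and Erd\H{o}s~\cite{BDE76}.

\begin{theorem}
Let $F$, $n$, and $t$ be as in Theorem~\ref{THM:main}. If an $n$-vertex $r$-graph $\cH$ satisfies
\begin{align*}
\nu(F,\cH)\le t
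\quad\text{and}\quad
|\cH|\ge\ex(n,(t+1)F)-\frac{\kappa}{16}\binom{n-t}{r-1},
\end{align*}
then $\cH$ can be made $F$-free by deleting $t$ vertices.
\end{theorem}

\begin{proof}
Allow an $s$-rich $r$-graph to have up to $\mu(s)+\frac{\kappa}{16}\binom{s}{r-1}$ non-edges, while still requiring a copy of $F$ in every $s$-set. This weaker property again passes to induced subgraphs, and again follows from having fewer than $\mu(s)$ non-edges. In the induction step, each $\cH_i$ now has at most $\mu(n-t)+D/16$ non-edges. Lemma~\ref{LEMMA:count}\,\ref{it:degree} remains true with this bound, because the last inequality in~\eqref{equ:deficit} has at least $7D/8$ to spare. Case~2 remains valid because the first inequality in~\eqref{equ:case2} has more than $D/16$ to spare. Thus Theorem~\ref{THM:rich} holds for the weaker property. Taking all $\cH_i=\cH$ shows that some $(n-t)$-set in $\cH$ contains no copy of $F$.
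\end{proof}

Condition~\ref{hyp:b} serves only to prove Lemma~\ref{LEMMA:count}\,\ref{it:growth}. We do not know whether it is needed.

\begin{problem}
Does condition~\ref{hyp:a} alone imply the conclusion of Theorem~\ref{THM:main} for some $\gamma>0$?
\end{problem}

\end{document}
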